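\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\ve{\varepsilon}
\def\vt{\vartheta}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cU{\mathcal{U}}
\newcommand{\claim}[1]{\smallbreak\noindent\underline{Claim #1:}}

\title[The spatial $N$-body problem with a light body]{The spatial $N$-body problem with a light body: scattering at positive energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the spatial Newtonian $N$-body problem with $N\ge4$, arbitrary masses $m_1,\dots,m_{N-1}$ and a small mass $m_N$, we construct entire solutions with prescribed velocities of all the bodies at $t=-\infty$ and at $t=+\infty$. Besides conservation of energy and momentum, we only require that the asymptotic velocities of the heavy bodies are not all nearly parallel to one line. The solutions may have finitely many regularized binary collisions, but for almost all data they have none. Hence almost every beam which is not nearly collinear has a dense image, which answers a question of Montgomery for these masses and beams. The proof is variational: the light body bounces among the others and acts on them as a pressure. An appendix describes a single bounce, uniformly in $m_N$.
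\end{abstract}

\maketitle

\section{Introduction and statement of the main result}\label{sec1}

This paper concerns \emph{positive energy solutions} of the Newtonian $N$-body problem in space,
\begin{equation}\label{main}
\ddot x_i=-\sum_{j\ne i}\frac{m_j(x_i-x_j)}{|x_i-x_j|^3},\qquad x_i\in\R^3,\quad i=1,\dots,N,
\end{equation}
with the centre of mass at rest at the origin. An entire solution is \emph{bi-hyperbolic} if the limits
\begin{equation}\label{asym}
a^\pm=\lim_{t\to\pm\infty}\dot x(t)
\end{equation}
exist and are collision-free, that is, $a_i^\pm\ne a_j^\pm$ for $i\ne j$. The vectors $a^-$ and $a^+$ then have zero total momentum and the same kinetic energy $H>0$. We call any pair of collision-free vectors with these two properties \emph{admissible}. The \emph{scattering problem} asks which admissible pairs occur. The solutions with a given $a^-$ form a \emph{beam}, and the last of Montgomery's four open questions \cite{Mon} is whether the values of $a^+$ reached by a beam are dense.

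When all the bodies but one are kept fixed, much is known. The planar $N$-centre problem was analysed by Klein and Knauf \cite{KK}, and the spatial one, at high energies, by Knauf \cite{Kna}. Boscaggin, Bottois and Dambrosio \cite{BBD} obtained spatial solutions with prescribed asymptotic directions at every positive energy, by a min-max argument. For the full problem \eqref{main}, one of the two limits in \eqref{asym} can always be prescribed, as shown by Maderna and Venturelli \cite{MV}; see also \cite{PT}. Prescribing both is harder, because minimizing paths between distant points stay far from the origin. Duignan, Moeckel, Montgomery and Yu \cite{DMMY} proved that the image of a generic beam has nonempty interior. Global results have recently been obtained by Moeckel \cite{Moe} for the isosceles three-body problem and by Lie and Yu \cite{LY} for planar problems with strong force potentials. Chen and Yu \cite{CY} found symmetric bi-hyperbolic solutions of restricted problems. For four or more Newtonian bodies in space, we know of no published result which goes beyond the local one of \cite{DMMY}.

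We solve the problem when one body is light, for all data which are not nearly collinear. Let $v_i^\pm$, for $i<N$, be the velocities $a_i^\pm$ measured from the centre of mass of the first $N-1$ bodies. Our assumption is that
\begin{equation}\label{spread}
\sum_{i<N}m_i\left(\operatorname{dist}(v_i^-,\Lambda)^2+\operatorname{dist}(v_i^+,\Lambda)^2\right)\ge\delta H\quad\mbox{ for every line }\Lambda\ni0.
\end{equation}
By a \emph{regularized solution} we mean one which is continued through binary collisions in the usual way \cite{Spe,SS}.

\begin{theorem}\label{theo_main}
Let $N\ge4$, $m_1,\dots,m_{N-1}>0$ and $\delta>0$. There is $\mu>0$ such that the following holds for $0<m_N<\mu$. For every $H>0$ and every admissible pair $(a^-,a^+)$ of energy $H$ satisfying \eqref{spread}, there is a regularized solution of \eqref{main} satisfying \eqref{asym}. Its only collisions are finitely many binary collisions of the $N$-th body, and for almost every pair it has no collision at all.
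\end{theorem}

The threshold $\mu$ is uniform. In particular $a^+$ may be arbitrarily close to the collision set, and the light body may leave with almost all the energy. Condition \eqref{spread} can be met by the incoming velocities alone, and this gives an answer to Montgomery's question.

\begin{corollary}\label{cor_main}
Let $m_N<\mu$ and fix $H>0$. Consider the collision-free vectors $a^-$ of energy $H$ for which \eqref{spread} holds with the terms in $v^+$ omitted. For each of them, the regularized solutions of the beam reach every admissible $a^+$. For almost each of them, the image of the collision-free solutions contains an open dense set of full measure.
\end{corollary}

The proportion of beams left out tends to zero with $\delta$, uniformly in $m_N$.

In the solutions we construct, the light body bounces about $m_N^{-1/2}$ times among the heavy ones. As $m_N\to0$ the bounces act as a pressure, which we are free to distribute among the pairs of heavy bodies. A large enough pressure makes the action coercive, while a small enough one still allows total collisions to be excluded. It turns out that there is room between these two requirements, for all masses. In space a bounce is a saddle point of the action and cannot be enforced by a winding number, so we insert the bounces in the functional as ready-made arcs. These arcs degenerate when the light body is not deflected, and to prevent this we must know in advance where the heavy bodies will be. The main step is therefore to choose the pressure so that the limit problem has an isolated minimizer. This is the only place where \eqref{spread} and $N\ge4$ are used.

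Several ingredients are borrowed. We use the Busemann functions of \cite{MV} and Marchal's averaging method \cite{Mar,Che}. Chains of near-collision arcs go back to Poincar\'e's solutions of second species; see \cite{BM,Bol}. A light body shuttling between heavier ones appears in Gerver's work on singularities \cite{Ger}. The role of the angle $\pi$ as a threshold is familiar from \cite{FKM17,LY}. The uniqueness proof uses the Gram matrices and balanced configurations of Albouy and Chenciner \cite{AC}.

Our argument gives no explicit value of $\mu$. It does not cover comparable masses, nor data violating \eqref{spread}.

\subsection{Plan of the paper}

The remaining part of Section \ref{sec1} contains notation and estimates which are uniform in $m_N$. Section \ref{sec2} is devoted to the limit problem. In Section \ref{sec3} we minimize over chains of arcs and prove Theorem \ref{theo_main} and Corollary \ref{cor_main}. The arcs themselves are built in the Appendix, which does not depend on the rest of the paper.

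\subsection{Notation}

By scaling we take $H=1/2$. We put $n=N-1$ and $M=m_1+\dots+m_n$, and call the first $n$ bodies \emph{heavy}. Positions are measured from their centre of mass. A configuration is thus $x=(q,z)$, where $z\in\R^3$ is the position of the light body and $q$ belongs to $X=\{q\in(\R^3)^n:\sum m_iq_i=0\}$. Likewise $a^\pm=(v^\pm,\zeta^\pm)$. For a pair $e=\{i,j\}$ of heavy bodies let $m_e=m_im_j$ and $r_e(q)=|q_j-q_i|$. The mass norm, with scalar product $\langle\cdot,\cdot\rangle$, is
\begin{equation}\label{norm}
\|x\|^2=\|q\|^2+\ve^2|z|^2,\qquad \|q\|^2=\frac1M\sum_em_er_e^2,\qquad\ve^2=\frac{m_NM}{M+m_N},
\end{equation}
so that $\|a^\pm\|=1$. The potential is $\cU=U+\ve^2V$, where
$$
U(q)=\sum_e\frac{m_e}{r_e},\qquad V(q,z)=\Big(1+\frac{m_N}M\Big)\sum_{i\le n}\frac{m_i}{|z-q_i|}.
$$
The action is $\cA=\int(\frac12\|\dot x\|^2+\cU+\frac12)\,dt$. We assume $m_N\le1$. The letter $C$ denotes constants independent of $\ve$.

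\subsection{Technical estimates on the action}

We need two results from \cite{MV}. First, the infimum $d(x,x')$ of $\cA$ over all paths of any duration from $x$ to $x'$ is continuous, and is attained if $x\ne x'$. At interior times the minimizers are collision-free solutions of energy $1/2$.

Second, let $a=(v,\zeta)$ be collision-free with $\|a\|=1$. Then there is a continuous function $b$, with $b(0)=0$, such that the \emph{excess}
$$
\cE(x;[t,t'])=\cA(x|_{[t,t']})+b(x(t'))-b(x(t))
$$
of every path is nonnegative. Moreover, from every point there starts a \emph{ray}, that is, a path on $[0,\infty)$ with zero excess. For $t>0$ it is a collision-free solution, and its asymptotic velocity is $a$. With $\beta=b+\langle a,\cdot\rangle$ we have
\begin{equation}\label{excess}
\cE(x;[t,t'])=\int_t^{t'}\Big(\frac12\|\dot x-a\|^2+\cU\Big)+\beta(x(t'))-\beta(x(t)).
\end{equation}

All our comparisons rest on Newton's formula:
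\begin{equation}\label{newton}
\mbox{the mean of }|y+\xi|^{-1}\mbox{ over the sphere }|\xi|=\lambda\mbox{ is }1/\max\{|y|,\lambda\}.
\end{equation}
Here is a first use. To a path on $[0,\tau]$ add $\min\{t,\tau-t\}^{2/3}O\bar x$, where $\bar x$ is a fixed collision-free configuration, and average over $O\in SO(3)$. The cross term in the kinetic energy has zero mean. Hence, for some $O$, the action of the new path is at most that of the old one \emph{with $\cU$ omitted}, plus $C\tau^{1/3}$. Moving $z$ alone, we can omit $\ve^2V$ at the price $C\ve^2\tau^{1/3}$. We call either modification a \emph{detour}.

\begin{lemma}\label{lem_min}
\textup{(i)} Let $x$ minimize $\cA$ with fixed ends on $[0,\Delta]$, and let $\bar a=(\bar v,\bar\zeta)$ be its mean velocity; or let $x$ be a ray, $\Delta=\infty$ and $\bar a=a$. Then, for $0\le\tau\le\Delta$,
$$
\|x(\tau)-x(0)-\tau\bar a\|\le C\tau^{2/3},\qquad|z(\tau)-z(0)-\tau\bar\zeta|\le C\tau^{2/3}.
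$$
\textup{(ii)} $|\beta(q,z)-\beta(q',z')|\le C\|q-q'\|^{1/2}+C\ve^2|z-z'|^{1/2}$.
\end{lemma}

\begin{proof}
Let $\bar a_\tau$ be the mean velocity on $[0,\tau]$. Comparison with a detour of the uniform motion gives $\int_0^\tau\|\dot x-\bar a_\tau\|^2\le C\tau^{1/3}$. Hence $\|\bar a_\tau-\bar a_{\tau'}\|\le C\tau^{-1/3}$ for $\tau\le\tau'\le2\tau$, and a dyadic sum gives the first estimate. Varying only $z$ gives the second.

For (ii), take a ray from $(q,z)$. Add $(1-t/\tau)\xi$ to its heavy part on $[0,\tau]$, where $\xi=q'-q$, and make a detour. By \eqref{excess} and (i),
$$
\beta(q',z)-\beta(q,z)\le\|\xi\|^2/(2\tau)+C\|\xi\|\tau^{-1/3}+C\tau^{1/3}.
$$
Choose $\tau=\|\xi\|^{3/2}$. The same argument applies to $z$, with a factor $\ve^2$ throughout.
\end{proof}

\begin{lemma}\label{lem_exc}
\textup{(i)} If a path has excess at most $\cE_0$ on $[t,t+\tau]$, then
$$
\int_t^{t+\tau}\|\dot x-a\|^2\le C\big(\cE_0+\sqrt{1+\tau}\big).
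$$
In particular $\|x(t+\tau)-x(t)-\tau a\|^2\le C\tau(\cE_0+\sqrt{1+\tau})$.

\textup{(ii)} For every $D>0$ there are $\sigma,\tau>0$, independent of $\ve$ and $a$, such that a path with excess at most $\sigma$ on $[t-\tau,t+\tau]$ satisfies $r_e(q(t))\ge D$ for all $e$.
\end{lemma}

\begin{proof}
If $Y$ is the integral in (i), then \eqref{excess} and Lemma \ref{lem_min} give $Y/2\le\cE_0+C(\tau+\sqrt{\tau Y})^{1/2}$. This proves (i).

Suppose that the excess is at most $1$ and $|q_i(t)-q_j(t)|<D$. By (i), this distance is at most some $D'$ on $[t,t+1]$. Translate the $i$-th body by $\chi\xi$, where $|\xi|=2D'$ and $\chi$ is a cut-off function supported in $[t-\tau,t+\tau]$ and equal to $1$ on $[t,t+1]$. By \eqref{newton}, the action decreases in the mean by at least $m_im_j/(2D')-CD'^2/\tau$. The new excess is nonnegative, and (ii) follows.
\end{proof}

\subsection{Letting the light mass tend to zero}

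It suffices to consider a sequence $\ve\to0$ with admissible pairs $a_\ve^\pm=(v_\ve^\pm,\zeta_\ve^\pm)$ satisfying \eqref{spread}, and to find the solutions along a subsequence. We may assume that $v^\pm_\ve\to v^\pm$, and from now on $v^\pm$ denote these limits. They may have collisions or vanish, but
\begin{equation}\label{span}
\mbox{the vectors }v_i^-,\,v_i^+\ (i\le n)\mbox{ span at least a plane.}
\end{equation}
Let $E^\pm=\frac12(1-\|v^\pm\|^2)$ be the limit energies of the light body. We call an end \emph{fast} if the corresponding $E^\pm$ is positive, and \emph{slow} otherwise.

Denote by $b_\ve^+,\beta_\ve^+,\cE_\ve^+$ the objects associated with $a_\ve^+$. Denote by $b_\ve^-,\beta_\ve^-,\cE_\ve^-$ those associated with $-a_\ve^-$, the excess being computed on the time-reversed path. Everything we prove for the future has a counterpart for the past, which we use without comment.

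By Lemma \ref{lem_min}, along a subsequence $\beta_\ve^\pm(q,z)\to\beta^\pm(q)$, uniformly for bounded $q$ and $\ve z$. Put $b^\pm=\beta^\pm\mp\langle v^\pm,\cdot\rangle$. For a path in $X$, define $\cE^+$ by \eqref{excess} with $v^+,U,\beta^+$ in place of $a,\cU,\beta$. Then $\cE^+\ge0$, as we see by adding a detour of $z=t\zeta_\ve^+$ and letting $\ve\to0$. Weak limits of rays give a path of zero excess from every point of $X$. Lemma \ref{lem_exc} holds for $\cE^\pm$, with the same proof.

\section{A limit problem}\label{sec2}

Suppose that, in a time $dt$, the light body runs $\lambda_e\,d\vt/\ve$ times from one body of the pair $e$ to the other, for each $e$. Its kinetic energy is then $\frac12P(q)^2\dot\vt^2$, where $P=\sum\lambda_er_e$. This suggests the following functional.

Let $\phi_\vt$, $\vt\in(0,\pi)$, be a family of functions on $X$, uniformly Lipschitz and uniformly comparable with $\|q\|$. A \emph{schedule} is a nondecreasing function $s:(0,\pi)\to\R$. Its limits at $0$ and $\pi$, possibly infinite, are denoted by $s^-$ and $s^+$. Given $q\in H^1_{\rm loc}(\R;X)$, let $\omega(t)\,dt$ be the image under $s$ of the measure $\phi_\vt(q(s(\vt)))\,d\vt$. Thus $\omega=\phi_\vt(q)\dot\vt$ if $s$ has an absolutely continuous inverse $\vt(t)$. In general
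\begin{equation}\label{dual}
\frac12\int\omega^2=\sup_{0\le\psi\in C_c(\R)}\left\{\int_0^\pi\psi(s(\vt))\,\phi_\vt(q(s(\vt)))\,d\vt-\frac12\int\psi^2\,dt\right\},
\end{equation}
where the left side is infinite if the image measure has a singular part. Let $h(t)$ be $\frac12\|v^-\|^2$ for $t<s^-$, $\frac12$ for $s^-<t<s^+$, and $\frac12\|v^+\|^2$ for $t>s^+$. We define
$$
F_\phi(q,s)=\lim_{T\to\infty}\left\{b^-(q(-T))+\int_{-T}^T\Big(\frac{\|\dot q\|^2+\omega^2}2+U+h\Big)dt+b^+(q(T))\right\}.
$$
This is invariant under time translations. We call $(q,s)$ \emph{normalized} if $s\le0$ on $(0,\pi/2)$ and $s\ge0$ on $(\pi/2,\pi)$. In that case the limit is monotone and, with the convention $0\cdot\infty=0$,
\begin{equation}\label{split}
\begin{aligned}
F_\phi={}&b^-(q(0))+b^+(q(0))+\cE^-(q;(-\infty,0])+\cE^+(q;[0,\infty))\\
&+\tfrac12\textstyle\int\omega^2+E^-|s^-|+E^+s^+.
\end{aligned}
\end{equation}

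Let $\hat v^\pm=v^\pm/\|v^\pm\|$, or any unit vector if $v^\pm=0$, and put
$$
P^\pm(q)=\frac1M\sum_em_e\,r_e(\hat v^\pm)\,r_e(q).
$$
The pairs with $r_e(\hat v^\pm)>0$ form a connected graph, so $P^\pm$ is a norm. By \eqref{norm},
\begin{equation}\label{Ppm}
|\langle\hat v^\pm,q\rangle|\le P^\pm(q)\le\|q\|.
\end{equation}
Let $I=(1,3/2)$. We call a function \emph{regulated} if it has one-sided limits everywhere. The result of this section is the following.

\begin{theorem}\label{theo_lim}
There are bounded regulated functions $\lambda_e\ge0$ on $(0,\pi)$ such that $P_\vt=\sum_e\lambda_e(\vt)r_e$ has the following properties.
\begin{itemize}
\item[(a)] $P_\vt\ge1.02\,P^-$ on $(0,\pi/2)$, with equality outside $I$, and $P_\vt=1.02\,P^+$ on $(\pi/2,\pi)$.
\item[(b)] $F_P$ has a normalized minimizer $(q^*,s^*)$. The path $q^*$ is collision-free, $\ddot q^*$ is locally bounded, and $q^*(t)/t\to v^\pm$ as $t\to\pm\infty$.
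\item[(c)] $s^*$ is bounded at an end if and only if this end is fast. It is bi-Lipschitz, with regulated derivative, on every interval on which it is bounded.
\item[(d)] For some $\eta_0>0$, no other normalized minimizer satisfies $\|q(0)-q^*(0)\|\le\eta_0$.
\end{itemize}
\end{theorem}

We first study a nonlinear family $\phi$. Choose bounded increasing functions $\alpha_e\ge0$ on $I$ whose sets of jumps are dense and pairwise disjoint. Let
$$
\phi_\vt=1.02\,P^\mp+\gamma\,\mathbf 1_I(\vt)\Big(\sum_e(1+\alpha_e(\vt))\,r_e-\frac12\Big(\sum_er_e^2\Big)^{1/2}\Big),
$$
with $P^-$ for $\vt<\pi/2$ and $P^+$ for $\vt\ge\pi/2$. We take $\gamma>0$ so small that
\begin{equation}\label{window}
1.02\,P^\mp(q)\le\phi_\vt(q)\le1.08\,\|q\|.
\end{equation}
The first inequality will give coercivity, and the second will exclude total collisions. The concave term and the jumps will give uniqueness.

\begin{lemma}\label{lem_exist}
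$F_\phi$ attains its infimum.
\end{lemma}

\begin{proof}
The infimum is less than $+\infty$, since we can attach paths of zero excess to a collision-free arc. Let $(q,s)$ be normalized with $F_\phi\le C$, and put $\rho=1+\|q(0)\|$. All the nonnegative terms in \eqref{split} are then at most $C\rho$. If the future end is fast, $s^+\le C\rho$. If it is slow, Lemma \ref{lem_exc} gives $\|q(t)\|\ge t/2$ for $t\ge C\rho$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{tight}
\big(\operatorname{meas}\{s\ge T\}\big)^2\le\frac CT\int_T^\infty\omega^2\qquad\mbox{for }T\ge C\rho.
\end{equation}
Let $\vt_1=\frac\pi2+\frac\pi{2.02}<\pi$ and $t_1=s(\vt_1)$. In both cases $t_1+\|q(t_1)\|\le C\rho$.

For $\vt\in[\pi/2,\vt_1]$ put
$$
p(\vt)=v^+\sin\big(1.01(\vt-\pi/2)\big)+\chi(\vt)p_0.
$$
Here $p_0\in X$, and $\chi$ is a smooth function with $\chi(\pi/2)=1$ which vanishes on the second half of the interval. By \eqref{Ppm} and \eqref{window} there is $c>0$ such that, for $\|p_0\|\le c$,
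$$
\|p\|\le1,\qquad\langle p'(\vt),q\rangle\le\sqrt{1-\|p\|^2}\;\phi_\vt(q)\quad\mbox{ for all }q\in X.
$$
Now use $\frac12(\|\dot q\|^2+\omega^2+1)\ge\langle p,\dot q\rangle+\sqrt{1-\|p\|^2}\,\omega$ on $[0,t_1]$ and integrate by parts. The future half of $F_\phi$ is seen to be at least
$$
\langle v^+,q(t_1)\rangle-\langle p_0,q(0)\rangle+b^+(q(t_1))=\beta^+(q(t_1))-\langle p_0,q(0)\rangle.
$$
With a suitable $p_0$ this is at least $c\|q(0)\|-C\sqrt\rho$. The past half is treated in the same way, so $\rho\le C$.

A normalized minimizing sequence is therefore bounded in $H^1_{\rm loc}$, and its schedules are locally bounded in $(0,\pi)$ by \eqref{tight}. Along a subsequence the paths converge weakly and the schedules converge almost everywhere. Every term of \eqref{split} is lower semicontinuous, the one in $\omega$ by \eqref{dual}.
\end{proof}

\begin{lemma}\label{lem_coll}
The minimizers of $F_\phi$ are collision-free.
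\end{lemma}

\begin{proof}
Let $q_i(t_0)=q_j(t_0)$, and suppose first that $q(t_0)\ne0$ or that $t_0\notin[s^-,s^+]$. Then, near $t_0$, we have $\omega=\phi_\vt(q)\dot\vt$ with $\dot\vt\in L^2$. Keep the schedule and translate the $i$-th body by $\chi(t)\xi$, where $|\xi|=\lambda$ and $\chi$ is a fixed cut-off function equal to $1$ near $t_0$. In the mean over $\xi$, the terms in $\dot q$ and $\omega$ grow by $O(\lambda)$. Since $q\in H^1$, we have $|q_i-q_j|=o(|t-t_0|^{1/2})$. So this distance stays below $\lambda/2$ for a time $\tau_\lambda$ with $\tau_\lambda/\lambda^2\to\infty$ as $\lambda\to0$. By \eqref{newton}, the integral of $U$ decreases in the mean by at least $m_im_j\tau_\lambda/\lambda$. This contradicts minimality.

It remains to exclude $q(t_0)=0$ with $t_0\in[s^-,s^+]$; say $t_0=0$. The constant schedule $s=0$ has $\omega=0$ and does not increase $h$, so we may assume $s=0$. By the first part, $q$ is a collision-free solution of the $n$-body problem for $t\ne0$. Sundman's estimates for total collisions \cite[Chapter V]{Win} give constants $c_\pm>0$ such that
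$$
\|q(t)\|\sim c_\pm|t|^{2/3},\qquad U(q(t))\sim\tfrac29c_\pm^2|t|^{-2/3}\qquad(t\to0^\pm).
$$
Let $q_0$ minimize $U$ on the unit sphere of $X$, so that $U(q_0)\le\frac29c_\pm^3$. Replace $q$ by $q+\lambda\chi(t)Oq_0$, with $\chi$ as above, and average over $O\in SO(3)$. The kinetic term grows by $O(\lambda^2)$. By \eqref{newton}, on each side of $t=0$ the integral of $U$ decreases by at least
$$
\int_{\chi=1}\Big(U(q)-\frac{U(q_0)}\lambda\Big)_+dt\ge\Big(\frac49-o(1)\Big)c_\pm^{3/2}\sqrt\lambda.
$$

The mean square norm of the new configuration is $\|q\|^2+\lambda^2$ near $t=0$. On each side, let $\vt$ run through an interval of length $\pi/2$ in the time $\Theta\lambda^{3/2}$, with $\dot\vt$ proportional to $(\|q\|^2+\lambda^2)^{-1}$. This changes $\int h$ by $O(\lambda^{3/2})$. Recall that $\int_0^\infty(1+t^{4/3})^{-1}dt=3\pi/(2\sqrt2)$. By \eqref{window}, the mean of $\frac12\int\omega^2$ on each side is at most
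$$
\frac{1.08^2\,\pi^2}8\left(\int\frac{dt}{\|q\|^2+\lambda^2}\right)^{-1}=\Big(1.08^2\,\frac{\pi\sqrt2}{12}+o(1)\Big)c_\pm^{3/2}\sqrt\lambda,
$$
where we let first $\lambda\to0$ and then $\Theta\to\infty$. Since $1.08^2\pi\sqrt2/12<0.432<4/9$, we have again contradicted minimality.
\end{proof}

For a minimizer, then, $\vt(t)$ is absolutely continuous. Varying $q$, and reparametrizing time, we obtain
\begin{equation}\label{EL}
\ddot q=\nabla U(q)+\omega^2\,\nabla\log\phi_{\vt(t)}(q),\qquad\tfrac12\|\dot q\|^2+\tfrac12\omega^2-U(q)=h(t).
\end{equation}
In particular $\dot q$ is continuous, and on $(s^-,s^+)$
\begin{equation}\label{omega}
\dot\omega=-\omega\,\langle\nabla\log\phi_\vt(q),\dot q\rangle.
\end{equation}
So $\omega$ is continuous and positive on this interval, with a positive limit at a finite endpoint. By \eqref{EL} this limit is $\sqrt{2E^\pm}$. Together with \eqref{split}, this shows that $s^\pm$ is finite exactly at the fast ends. By Lemma \ref{lem_exc}, $q(t)/t\to v^\pm$.

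Taking $\vt$ as the independent variable on $(s^-,s^+)$, we get a differential equation for $(t,q,\dot q,\omega)$ which is measurable in $\vt$ and smooth in the unknowns. Hence a minimizer is determined, up to a time translation, by the values of $q$ and $\dot q$ at one value of $\vt$.

We say that two configurations have the same \emph{shape} if their mutual distances are proportional.

\begin{lemma}\label{lem_rigid}
Let $(q,s)$ and $(\tilde q,\tilde s)$ be normalized minimizers of $F_\phi$. If $q(s(\vt))$ and $\tilde q(\tilde s(\vt))$ have the same shape for all $\vt\in I$, then $\tilde s=s$ and $\tilde q=Oq$ for some $O\in O(3)$.
\end{lemma}

\begin{proof}
We work on the time interval $s(I)$. Put
$$
\tau(t)=\tilde s(\vt(t)),\qquad c(t)=\|q(t)\|/\|\tilde q(\tau(t))\|,\qquad\hat q(t)=c(t)\,\tilde q(\tau(t)).
$$
Then $\hat q$ and $q$ have the same mutual distances. By \eqref{omega}, the variation of $\log(\omega\|q\|)$ depends only on the curve of shapes. Hence $\tilde\omega(\tau)=kc\,\omega$ for a constant $k>0$. Since $\dot\vt=\omega/\phi_\vt(q)$, this gives $\dot\tau=1/(kc^2)$. By homogeneity,
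\begin{equation}\label{hat}
\ddot{\hat q}=f\hat q+g\nabla U(\hat q)+\omega^2\nabla\log\phi_\vt(\hat q),\qquad f=\frac{\ddot c}c,\quad g=\frac1{k^2c}.
\end{equation}
All the second derivatives here are regulated functions.

Identify $X$ isometrically with the $(n-1)\times3$ matrices, so that $q_j-q_i=u_e^Tq$ for suitable vectors $u_e\in\R^{n-1}$. The matrices $L_e=u_eu_e^T$ form a basis of the symmetric matrices, and by \eqref{norm}
\begin{equation}\label{sumL}
\sum_em_eL_e=M\,\mathrm{Id}.
\end{equation}
We have $\nabla U=Gq$ and $\nabla\log\phi_\vt=Wq$, where $G=-\sum m_er_e^{-3}L_e$ and $W$ are symmetric and depend on $q$ only through the distances. At a jump of $\alpha_e$, the matrix $W$ jumps by a positive multiple of $L_e-r_e^2W$, with $W$ taken just before the jump.

Put
$$
\Gamma=qq^T=\hat q\hat q^T,\qquad B=\dot{\hat q}\hat q^T-\dot qq^T,\qquad Z=\dot{\hat q}\dot{\hat q}^T-\dot q\dot q^T.
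$$
Differentiating $\Gamma$ shows that $B$ is antisymmetric. By \eqref{EL} and \eqref{hat}, $\dot B=(f+(g-1)G)\Gamma+Z$. Its antisymmetric and symmetric parts are
\begin{equation}\label{parts}
\dot B=\tfrac12(g-1)[G,\Gamma],\qquad f\Gamma+\tfrac12(g-1)(G\Gamma+\Gamma G)+Z=0.
\end{equation}

\claim{1} $B=0$.
\smallbreak\noindent
Taking the trace of the second equation, we see that $f$ is continuous and has one-sided derivatives. Moreover $\dot Z=\omega^2[B,W]$ plus a continuous term, and $g,G,\Gamma$ are $C^1$. Differentiate the second equation and take the jump at a discontinuity of $\alpha_e$. We find that $[B,L_e-r_e^2W]$ is a multiple of $\Gamma$. It has zero trace, so it vanishes.

These discontinuities are dense. So at every time at which $W$ is continuous, $B$ commutes with $L_e-r_e^2W$ for all $e$. By \eqref{sumL} it commutes with $W$, and hence with every $L_e$. Being antisymmetric, it then annihilates every $u_e$.

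\claim{2} $[G,\Gamma]$ does not vanish identically on $s(I)$.
\smallbreak\noindent
Let $\psi$ be a homogeneous analytic function of collision-free configurations with $\psi(q(t))\equiv0$. The jumps of the second derivative give $d\psi(q)[(L_e-r_e^2W)q]=0$. By density, \eqref{sumL} and Euler's identity $d\psi(q)[q]=0$, we get $d\psi(q)[L_eq]=0$ along the curve. The functions $d\psi(q)[L_eq]$ are again homogeneous and analytic, so we can iterate. It follows that $\psi(e^Sq(t))=0$ for all small symmetric $S$.

Suppose that this applies to the entries of $[G,\Gamma]$, and fix $t$. The matrices $e^S\Gamma e^S$ fill a neighbourhood of $\Gamma$ among the Gram matrices of the same rank. Let $\Pi\subset\R^3$ be the span of the vectors $q_i(t)$. By analyticity, $[G,\Gamma]$ vanishes on a connected component of the collision-free configurations in $\Pi$. Since $n\ge3$, the boundary of this component contains a configuration $q_0\ne0$ in which exactly one pair $e=\{i,j\}$ collides. We can approach it with $q_j-q_i=r\xi$, $r\to0^+$, where $\xi$ is a unit vector and $q_0\xi\ne0$. Then
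$$
[G,\Gamma]=-m_er^{-2}\big(u_e(q_0\xi)^T-(q_0\xi)u_e^T\big)+O(r^{-1}).
$$
Since $q_0\xi\perp u_e$, this is not zero for small $r$, a contradiction.

\smallbreak
By the two claims and \eqref{parts}, $g=1$ on some interval. There $c$ is constant, so $f=0$ and $Z=0$. The pairs $(\hat q,\dot{\hat q})$ and $(q,\dot q)$ thus have the same Gram matrix, and at a given time they differ by some $O\in O(3)$. Since $k^2c=1$, the energy of $\tilde q$ in \eqref{EL} is $c$ times that of $q$. Both equal $1/2$, so $c=k=1$. Uniqueness for the differential equation concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_lim}]
Let $(q^*,s^*)$ be a normalized minimizer of $F_\phi$. Regard $\phi_\vt$ as a concave homogeneous function of the variables $r_e$, and let $P_\vt$ be its linearization at $q^*(s^*(\vt))$. Its coefficients are nonnegative, bounded and regulated. We have $P_\vt\ge\phi_\vt$, with equality at $q^*(s^*(\vt))$. For $\vt\in I$, equality holds at no other shape.

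Hence $(q^*,s^*)$ minimizes $F_P$, and (a), (b), (c) hold. Any other minimizer of $F_P$ also minimizes $F_\phi$ and has the same shapes for $\vt\in I$. By Lemma \ref{lem_rigid}, if it is normalized then it is $(Oq^*,s^*)$. The matrix $O$ fixes all the vectors $v_i^\pm$, so by \eqref{span} there are at most two normalized minimizers. If both had the same value at $t=0$, the past of one followed by the future of the other would be a minimizer. It would then be $C^1$, and the two would coincide. This proves (d).
\end{proof}

We write $F^*$ for the minimum of $F_P$, and $\omega^*$ for the function $\omega$ of $(q^*,s^*)$.

\section{Constructing entire solutions}\label{sec3}

We now shadow $(q^*,s^*)$ by a solution of \eqref{main}. We omit the index $\ve$ from $a_\ve^\pm$ and $\zeta_\ve^\pm$.

\subsection{Chains of arcs}\label{sec31}

Divide $(0,\pi)$ into an even number of equal \emph{cells} $J$, with $|J|\sim\sqrt\ve$. The \emph{model configuration} of the cell with midpoint $\theta$ is $\bar q=q^*(s^*(\theta))$.

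We build an itinerary $i_1,\dots,i_K$ of heavy bodies, with $i_k\ne i_{k+1}$. Each index $k$ belongs to a cell, with midpoint $\theta_k$, and the cells follow one another in increasing order. In each cell, and for each $e$ with $\lambda_e(\theta)>0$, we put a \emph{run} of $\lceil\lambda_e(\theta)|J|/\ve\rceil$ steps back and forth between the two bodies of $e$. By Theorem \ref{theo_lim}(a),(b), these pairs satisfy $r_e(\bar q)\ge c\|\bar q\|$, with $c>0$ independent of $\ve$. The same bound holds in the model configurations of the neighbouring cells.

Consecutive runs are joined by a bounded number of extra steps, as follows. We allow a change from the pair $\{i,j\}$ to the pair $\{j,l\}$ if the angle at $j$, in the model configuration, is at most $\pi/2$. Suppose that we are on $\{i,j\}$ and want to reach $\{l,l'\}$. If $l\notin\{i,j\}$, let $j$ be the one of the two bodies farther from $l$. We may then pass to $\{j,l\}$, whose length is at least half that of $\{i,j\}$. If $l'\ne j$ and the angle at $l$ of the triangle $jll'$ is at most $\pi/2$, we pass directly to $\{l,l'\}$. If this angle is obtuse, we pass through $\{j,l'\}$, which is longer than $\{j,l\}$.

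Let $\{i,j\}$ be the last pair. Adding one step if necessary, we arrange that the last body $i=i_K$ satisfies
\begin{equation}\label{last}
\begin{aligned}
\zeta^+\cdot(\bar q_j-\bar q_i)&\ge0&&\mbox{at a fast end},\\
(\zeta^+-v_{\ve,i}^+)\cdot(v_{\ve,j}^+-v_{\ve,i}^+)&\ge\tfrac12|v_{\ve,j}^+-v_{\ve,i}^+|^2&&\mbox{at a slow end}.
\end{aligned}
\end{equation}
In each case, the inequality holds either as written or after exchanging $i$ and $j$. We choose $i_1$ in the same way, with $-a^-$ in place of $a^+$.

Let $\nu_k^\pm$ be the unit vector from $i_k$ to $i_{k\pm1}$ in the model configuration of the cell of $k$. Let $\nu_K^+$ be the direction of $\zeta^+-v_{\ve,i_K}^+$, and $\nu_1^-$ that of $v_{\ve,i_1}^--\zeta^-$. By construction there is $c_0>0$, independent of $\ve$, such that
\begin{equation}\label{geom}
\angle(\nu_k^-,\nu_k^+)\le\tfrac\pi2+o(1),\qquad|\bar q_{i_k}-\bar q_{i_{k\pm1}}|\ge c_0\|\bar q\|.
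\end{equation}

We now fix some constants, in the following order and independently of $\ve$.
\begin{itemize}
\item $L=\max\{1,20/c_0\}$. The number $\eta$ is given by Proposition \ref{prop_arc}, and is so small that the error in \eqref{arcvel} is below $1/100$.
\item $R_\infty\ge(L/\eta)^2$ is large. The numbers $\sigma,\tau$ are given by Lemma \ref{lem_exc}(ii) for $D=10^3R_\infty$.
\item $T_0\ge4\tau$ is large in terms of $R_\infty$, and larger than $|s^{*\pm}|$ at the fast ends. At a slow future end we require
\begin{equation}\label{T0}
\cE^+(q^*;[T_0/2,\infty))+\frac12\int_{T_0/2}^\infty(\omega^*)^2<\sigma,
\end{equation}
and similarly in the past.
\item $R_0\le R_\infty$ is such that $r_e(q^*(t))>10^3R_0$ for all $e$ and all $|t|\le2T_0$.
\end{itemize}
The index $k$ is \emph{central} if $|s^*(\theta_k)|\le T_0$, and \emph{remote} otherwise. We put $R_k=R_0$ in the first case and $R_k=R_\infty$ in the second. Remote indices occur only at slow ends.

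For the index $k$ we use the coordinates $x=(Q,y)$ of the Appendix, with $i=i_k$; in particular $y=z-q_{i_k}$. Let $k_0$ be the first index with $\theta_{k_0}>\pi/2$. A \emph{chain} consists of \emph{nodes} $x_k^\pm=(Q_k^\pm,y_k^\pm)$ and of durations $T_k$, for $k=1,\dots,K$, such that:
\begin{itemize}
\item[(C1)] $y_k^\pm$ lies in the disc $\{y\cdot\nu_k^\pm=R_k,\ |y-R_k\nu_k^\pm|\le R_k/10\}$;
\item[(C2)] $0<T_k\le\min\{LR_k,\eta R_k^{3/2}\}$;
\item[(C3)] $\|Q_k^+-Q_k^-\|\le2LR_k$, and all mutual distances are at least $10R_k$ along the segment $[Q_k^-,Q_k^+]$;
\item[(C4)] the heavy part of $x_{k_0}^-$ is within $\eta_0$ of $q^*(0)$.
\end{itemize}
By \eqref{geom}, Proposition \ref{prop_arc} provides an \emph{arc} from $x_k^-$ to $x_k^+$ in the time $T_k$. Let $S_k$ be its action. We shall minimize
$$
\Phi=b_\ve^-(x_1^-)+\sum_{k=1}^KS_k+\sum_{k=1}^{K-1}d(x_k^+,x_{k+1}^-)+b_\ve^+(x_K^+).
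$$
The nodes are collision-free, and $x_k^+\ne x_{k+1}^-$ by (C1) and (C3). We join $x_k^+$ to $x_{k+1}^-$ by a minimizer, called a \emph{leg}, and attach rays at $x_1^-$ and $x_K^+$. This gives a path $x=(q,z)$ on $\R$, which we parametrize so that $x(0)=x_{k_0}^-$. Then
\begin{equation}\label{Phi}
\Phi=b_\ve^-(x(0))+b_\ve^+(x(0))+\cE_\ve^-(x;(-\infty,0])+\cE_\ve^+(x;[0,\infty)).
\end{equation}

\subsection{Passing to the limit}\label{sec32}

We show that, for small $\ve$, a minimizing chain exists and its path is a solution.

\claim{1} $\limsup_{\ve\to0}\inf\Phi\le F^*$.
\smallbreak\noindent
Fix $T>T_0$. At a slow end, modify $s^*$ so that the interval $\{s^*\ge T\}$ is mapped affinely onto $[T,2T]$, and similarly in the past. By \eqref{tight}, this part contributes $o(1)$ to $\int\omega^2$ as $T\to\infty$. The new schedule $s$ is bi-Lipschitz with bounded image $(s^-,s^+)$, and
\begin{equation}\label{trunc}
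b^-(q^*(s^-))+\int_{s^-}^{s^+}\Big(\frac{\|\dot q^*\|^2+\omega^2+1}2+U\Big)+b^+(q^*(s^+))\le F^*+o(1).
\end{equation}

Let the heavy bodies follow $q^*$. During the time interval $s(J)$, let the light body run through the part of the itinerary belonging to $J$, along a polygon whose vertices are the centres of the discs in (C1) and the bodies themselves. Allot to each side a time proportional to its length. The speed is of order $1/\ve$, so $T_k=O(\ve)$. We obtain a chain, since $r_e(q^*(t))\ge10^3R_\infty$ for $|t|\ge3T_0/4$ at a slow end, by \eqref{T0}.

In an unmodified cell the polygon has length $(P_\theta(\bar q)+o(1))|J|/\ve$. In a modified one its length is at most $CT|J|/\ve$. So the kinetic action of the light body is at most $\frac12\int\omega^2+o(1)$, as first $\ve\to0$ and then $T\to\infty$. A detour of the light body removes $\ve^2V$ from each of the $O(1/\ve)$ legs, at a total price $O(\ve)$. By \eqref{arcact}, replacing the corners of the polygon by arcs changes the rest of the action by $o(1)$. The end terms of $\Phi$ converge to those of \eqref{trunc}, because $z$ is bounded and $\ve^2\zeta^\pm\to0$. The claim follows.

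\smallbreak
Consider now any chain with $\Phi\le F^*+1$. By (C4) and \eqref{Phi} its excesses are bounded. Lemma \ref{lem_exc} gives, for $t,\tau\ge0$,
\begin{equation}\label{coarse}
\int_t^{t+\tau}\|\dot x-a^+\|^2\le C\sqrt{1+\tau},\qquad\|x(t+\tau)-x(t)-\tau a^+\|\le C(1+\tau)^{3/4}.
\end{equation}
For small $\ve$, these constants do not depend on $R_\infty$ or $T_0$. Let $s_\ve(\vt)$ be the time of the first node of the cell containing $\vt$, and let $t_K$ be the time of $x_K^+$.

\claim{2} $\Phi$ attains its minimum. The schedules $s_\ve$ are bounded, uniformly in $\ve$, on compact subsets of $(0,\pi)$. At a fast end, $t_K$ is bounded.
\smallbreak\noindent
At time $t_K$ we have $|z-q_{i_K}|\le2R_\infty$. So \eqref{coarse} gives
\begin{equation}\label{tK}
\ve\,|\zeta^+-v^+_{\ve,i_K}|\;t_K\le C(1+t_K)^{3/4}.
\end{equation}
At a fast end this bounds $t_K$. At a slow end it gives $t_K\le C\ve^{-4}$, by \eqref{last}. Thus, for fixed $\ve$, the nodes are bounded. The $T_k$ are bounded away from zero because $S_k\ge\ve^2R_k^2/(CT_k)$. Hence a minimizing chain exists.

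At a slow end, let $1\le T\le t_K$. By \eqref{tK}, $\ve|\zeta^+-v^+_{\ve,i}|\le CT^{-1/4}$ for every $i$. By \eqref{coarse},
$$
\ve\int_T^{2T}|\dot z-v^+_{\ve,i}|\,dt\le CT^{3/4}.
$$
Outside $I$, the runs near this end only use pairs with $v_i^+\ne v_j^+$. If $T$ is large, a leg of such a run which goes from $i$ to $j$ within $[T,2T]$ contributes at least $T/C$ to the integral. Summing over dyadic intervals, at most $C\ve^{-1}T^{-1/4}+C|\log\ve|$ such legs occur after the time $T$. Each cell contains at least $|J|/(C\ve)$ of them, and the claim follows.

\smallbreak
From now on $x$ is the path of a minimizing chain.

\claim{3} as $\ve\to0$, $q\to q^*$ and $s_\ve\to s^*$ locally uniformly. At a fast end $t_K\to s^{*+}$. At a slow end, for small $\ve$, the heavy bodies are at least $10^3R_\infty$ apart for $t\ge3T_0/4$.
\smallbreak\noindent
Along a subsequence, $q\to q_\infty$ weakly in $H^1_{\rm loc}$, and $s_\ve\to s$ almost everywhere. The pair $(q_\infty,s)$ is normalized. Let $\omega$ be its function for the family $P$.

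Fix a bounded time interval. Among the cells which meet it, only $O(\ve^{-1/4})$ last longer than $\ve^{1/4}$, and their total length tends to zero. During any other cell the heavy bodies move by $o(1)$. Moreover, by Proposition \ref{prop_arc}, the light body passes within $o(1)$ of each body of its itinerary. So during such a cell
$$
\ve\int|\dot z|\,dt\ge|J|\,\big(P_\theta(q_\infty(s_\ve(\theta)))-o(1)\big).
$$
For $0\le\psi\in C_c(\R)$, use $\frac12\ve^2|\dot z|^2\ge\psi\,\ve|\dot z|-\frac12\psi^2$ and Fatou's lemma. By \eqref{dual}, on any bounded open time interval, the lower limit of $\frac12\ve^2\int|\dot z|^2$, taken between the first and the last node, is at least $\frac12\int\omega^2$.

At a slow end $\ve\zeta^+\to0$, so on bounded intervals $\ve^2\int|\dot z-\zeta^+|^2=\ve^2\int|\dot z|^2+o(1)$. At a fast end $z(t_K)$ is bounded, so
$$
\frac{\ve^2}2\int_0^{t_K}|\dot z-\zeta^+|^2=\frac{\ve^2}2\int_0^{t_K}|\dot z|^2+E^+t_K+o(1),
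$$
and $\liminf t_K\ge s^+$. Let $T^\pm>0$, with $T^\pm$ large at the fast ends. Since $\ve z$ is locally bounded, \eqref{excess} gives
\begin{equation}\label{liminf}
\begin{aligned}
&\liminf\big(\cE_\ve^-(x;[-T^-,0])+\cE_\ve^+(x;[0,T^+])\big)\\
&\qquad\ge\cE^-(q_\infty;[-T^-,0])+\cE^+(q_\infty;[0,T^+])\\
&\qquad\quad+\tfrac12\textstyle\int_{-T^-}^{T^+}\omega^2+E^-|s^-|+E^+s^+.
\end{aligned}
\end{equation}
Let $T^\pm\to\infty$ and compare \eqref{Phi} with \eqref{split}. By Claim 1, $F_P(q_\infty,s)\le F^*$. By (C4) and Theorem \ref{theo_lim}(d), $(q_\infty,s)=(q^*,s^*)$.

The convergence of $s_\ve$ is locally uniform because $s^*$ is continuous. Since nothing is lost in the limit, $t_K\to s^{*+}$ at a fast end. At a slow end, take $T^+=T_0/2$ in \eqref{liminf} and let $T^-\to\infty$. By \eqref{T0}, $\cE^+_\ve(x;[T_0/2,\infty))<\sigma$ for small $\ve$, and Lemma \ref{lem_exc}(ii) applies.

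\smallbreak
We draw two consequences. If $k$ is central, its nodes and the neighbouring ones occur at times $s^*(\theta_k)+o(1)$, uniformly in $k$. If $k$ is remote, they occur at times $|t|\ge T_0-1$. Also, (C3) and (C4) hold with strict inequalities. For remote $k$ this uses \eqref{coarse}, the bound $T_k\le LR_\infty$ with $R_\infty$ large, and the fact that along an arc $Q$ stays close to the segment $[Q_k^-,Q_k^+]$.

At a node $x_k^\pm$, let $\dot y_{\rm leg}$ be the value of $\dot y$ on the adjacent leg or ray. For remote $k$, call $x_k^+$ the \emph{outer} node in the future, and $x_k^-$ the outer node in the past.

\claim{4} if $k$ is central, then $|\dot y_{\rm leg}|\to\infty$ uniformly at both nodes. If $k$ is remote, then $|\dot y_{\rm leg}|\ge c_0/5$ at the outer node. At any node $x_k^\pm$ where $|\dot y_{\rm leg}|\ge c_0/10$, the angle between $\dot y_{\rm leg}$ and $\pm\nu_k^\pm$ is less than $1/30$.
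\smallbreak\noindent
Let $\bar\zeta$ be the mean velocity of $z$ on the adjacent leg, or its asymptotic velocity on the adjacent ray. Note that $\dot q$ is bounded at the nodes, by conservation of energy.

Let $k$ be central. The leg lasts a time $o(1)$, or else we have a ray at a fast end. In either case $|\bar\zeta|\to\infty$. The direction of $\bar\zeta$ is within $1/100$ of $\pm\nu_k^\pm$, because the radii are small compared with the distances. Put $\tau=R_0/(4|\bar\zeta|)$. By Lemma \ref{lem_min}(i), for a time $\tau$ from the node the light body stays at least $R_0/2$ away from every heavy body, so that $\ddot z$ is bounded. By the same lemma, at the node $\dot z=\bar\zeta+O(\tau^{-1/3})=\bar\zeta+o(|\bar\zeta|)$. This settles the central case.

Let $k$ be remote, say in the future. Write $v$ for $v_\ve^+$ and $R$ for $R_\infty$. Put $\bar w=1+|\bar\zeta-v_{i_k}|$ and $\tau=R/(4\bar w)$. By Lemma \ref{lem_min}(i) and \eqref{coarse}, within a time $\tau$ from the node $y$ changes by at most $R/4+CR^{3/4}<R/2$. So the leg lasts at least this long, and during this time $|\ddot z|+\|\ddot q\|\le CR^{-2}$. Comparing the velocities at the node with their means over this time, we get
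$$
|\dot z-\bar\zeta|\le C\tau^{-1/3}+C/R,\qquad\|\dot q-v\|\le C\min\{1,\tau^{-1/4}\}+C/R.
$$
Hence
\begin{equation}\label{legvel}
|\dot y_{\rm leg}-(\bar\zeta-v_{i_k})|\le CR^{-1/4}\,\bar w.
\end{equation}
For the last ray, the claim follows from \eqref{legvel}, \eqref{last} and \eqref{geom}, since $R$ is large.

For a leg which leaves the body $i$ at time $t$ and reaches $j$ at time $t'$, \eqref{coarse} gives
\begin{align*}
(t'-t)(\bar\zeta-v_i)&=t'(v_j-v_i)+O(t'^{\,3/4}),\\
(t'-t)(\bar\zeta-v_j)&=t\,(v_j-v_i)+O(t'^{\,3/4}).
\end{align*}
Since $T_0$ is large, $|v_j-v_i|\ge c_0/2$ by \eqref{geom}, and the direction of $v_j-v_i$ is close to that of $\bar q_j-\bar q_i$. The first formula and \eqref{legvel} prove the claim at the initial node of the leg. If $|\dot y_{\rm leg}|\ge c_0/10$ at the final node, then $|\bar\zeta-v_j|\ge c_0/20$ by \eqref{legvel}. The second formula then gives $t'\le Ct$, and hence also the required direction.

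\claim{5} $\dot x$ is continuous at every node.
\smallbreak\noindent
When a node is moved, the cost of the adjacent leg or ray is bounded above by a differentiable function, which agrees with it at the node and whose gradient is given by the first variation formula. Together with \eqref{arcvar}, this gives the usual necessary conditions for a minimum. Write $\dot y_{\rm arc}$ for the value of $\dot y$ on the arc at a node.

The variables $Q_k^\pm$ are free, so $\dot Q$ is continuous. The legs and rays have energy $1/2$. If $H_k$ is the energy of the $k$-th arc, it follows that at both of its nodes
$$
H_k-\tfrac12=\tfrac12\mu_{i_k}\big(|\dot y_{\rm arc}|^2-|\dot y_{\rm leg}|^2\big).
$$
We may always decrease $T_k$, so $H_k\ge1/2$ by \eqref{arcvar}. With \eqref{arcvel} this gives $|\dot y_{\rm leg}|\le|\dot y_{\rm arc}|\le3R_k/T_k$. By Claim 4, $T_k\to0$ for central $k$, and $T_k\le15R_k/c_0<LR_k$ for remote $k$. So (C2) is strict and $H_k=1/2$. Thus $|\dot y_{\rm leg}|=|\dot y_{\rm arc}|$ at both nodes. By \eqref{arcvel} the speeds at the two nodes differ by less than $3\%$, so the last statement of Claim 4 applies at both.

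Suppose that $y_k^+$ lies on the boundary of its disc, and let $\xi$ be the outer unit normal to the boundary in the plane of the disc. By \eqref{arcvel} and Claim 4,
$$
\dot y_{\rm arc}\cdot\xi\ge0.07\,|\dot y_{\rm arc}|,\qquad|\dot y_{\rm leg}\cdot\xi|\le0.04\,|\dot y_{\rm leg}|.
$$
Moving $y_k^+$ in the direction $-\xi$ then decreases $\Phi$, which is impossible. So $y_k^+$ is an interior point, and $\dot y_{\rm arc}$ and $\dot y_{\rm leg}$ have the same component orthogonal to $\nu_k^+$. They also have the same norm, and both have a positive component along $\nu_k^+$. Hence they are equal. The node $x_k^-$ is treated in the same way.

\subsection{Conclusion}

By Claim 5, for small $\ve$ the path $x$ is a regularized solution of \eqref{main}. It begins and ends with rays, so it satisfies \eqref{asym}. The legs and rays are collision-free, and each arc has at most one collision, between the light body and one heavy body. This proves the existence statement of Theorem \ref{theo_main}.

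Now fix the masses and put $\ell=3N-3$. Hyperbolic states form an open set, on which the asymptotic velocity is a smooth submersion \cite{DMMY,FKM21}. In the regularized energy level, the states of binary collision of a given pair form a manifold of dimension $2\ell-4$. It is parametrized by the direction of the collision in $\mathbb S^2$ and by the $2(\ell-3)$ remaining positions and momenta. Consider the open subset of those states whose solution is bi-hyperbolic, with finitely many collisions, all between two bodies only. On this subset $(a^-,a^+)$ is a smooth map into $\mathbb S^{\ell-1}\times\mathbb S^{\ell-1}$, which has dimension $2\ell-2$. Its image has measure zero, and the proof of Theorem \ref{theo_main} is complete.

The first statement of Corollary \ref{cor_main} is a special case of the theorem. By Fubini's theorem, for almost every $a^-$ as in the corollary, almost every $a^+$ is reached without collisions. The collision-free bi-hyperbolic states of the beam form a manifold on which $a^+$ is smooth. By Sard's theorem almost every value is regular, and a regular value which is attained is an interior point of the image. So the interior of the image has full measure, and in particular it is dense. \qed

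\section*{Appendix}
\setcounter{theorem}{0}\setcounter{equation}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we construct the arcs along which the light body turns around a heavy one. Such arcs are well known in the theory of second species solutions \cite{BM,Bol}. We give a proof because we need estimates which are uniform in $m_N$ and in the speed.

Fix a heavy body $i$ and put $y=z-q_i$. Let $Q$ be the configuration of $n$ points, up to translations, obtained by replacing the bodies $i$ and $N$ with their centre of mass. Then
$$
\|x\|^2=\|Q\|^2+\mu_i|y|^2,\qquad\cU=\mu_i\frac{m_i+m_N}{|y|}+\cU_i(Q,y),\qquad\mu_i=\frac{m_im_N}{m_i+m_N}.
$$
Here $\|Q\|$ is the mass norm with $m_i$ replaced by $m_i+m_N$, and $\cU_i$ collects the other interactions. Note that $\mu_i/\ve^2\to1$ as $m_N\to0$.

\begin{proposition}\label{prop_arc}
For every $L\ge1$ there is $\eta>0$, independent of $m_N\le1$, with the following property. Let $R>0$ and $0<T\le\eta R^{3/2}$. Let $x^\pm=(Q^\pm,y^\pm)$ satisfy
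$$
R\le|y^\pm|\le2R,\qquad\angle(y^-,y^+)\le2\pi/3,\qquad\|Q^+-Q^-\|\le2LR,
$$
and assume that all mutual distances are at least $10R$ along the segment $[Q^-,Q^+]$. Then there is a regularized solution from $x^-$ to $x^+$ in the time $T$, with at most one collision. Its action $S$ is a $C^1$ function of $(x^-,x^+,T)$, and
\begin{equation}\label{arcvar}
dS=\langle\dot x(T),dx^+\rangle-\langle\dot x(0),dx^-\rangle+(\tfrac12-H)\,dT,
\end{equation}
where $H$ is its energy. Put $w=(|y^-|+|y^+|)/T$. Then $\|\ddot Q\|\le CR^{-2}$ and, uniformly as $TR^{-3/2}\to0$, we have $\min|y|=o(R)$ and
\begin{equation}\label{arcvel}
\dot y(0)=-w\Big(\frac{y^-}{|y^-|}+o(1)\Big),\qquad\dot y(T)=w\Big(\frac{y^+}{|y^+|}+o(1)\Big),
\end{equation}
\begin{equation}\label{arcact}
S=\int_0^T\Big(\frac12\|\dot Q\|^2+\cU_i+\frac12\Big)dt+\frac12\mu_iw^2T\,(1+o(1)).
\end{equation}
\end{proposition}

\begin{proof}
Take $R$ and $T$ as units of length and time. The equations become
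$$
\ddot y=-\kappa\frac y{|y|^3}+f(Q,y),\qquad\ddot Q=g(Q,y),\qquad\kappa=(m_i+m_N)\frac{T^2}{R^3}.
$$
The force $f$ is tidal, that is, $f(Q,0)=0$. Where $|y|\le5$ and the mutual distances in $Q$ are at least $9$,
\begin{equation}\label{fg}
|f|+|\partial_Qf|\le C\kappa|y|,\qquad|\partial_yf|+|g|+|Dg|\le C\kappa.
\end{equation}

We shoot from the pericentre, and for now we measure time from it. Let $A_\pm$ be unit vectors forming an angle of at most $3\pi/4$, and let $w\in[1,5]$. Put $k=2/|A_++A_-|$. The Kepler hyperbola with asymptotic directions $A_\pm$ and asymptotic speed $w$ is
\begin{gather*}
y_0=\frac{\kappa k}{2w^2}\big(e^\xi A_++e^{-\xi}A_--k(A_++A_-)\big),\\
t=\frac\kappa{w^3}(k\sinh\xi-\xi),\qquad r:=|y_0|=\frac\kappa{w^2}(k\cosh\xi-1).
\end{gather*}
The case $A_+=A_-$ is the collision orbit. Let $\partial$ denote differentiation with respect to $(A_\pm,w)$ at fixed $t$. These formulas give
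\begin{equation}\label{dy0}
|\partial y_0|\le C(r+\kappa).
\end{equation}
For $1/5\le\pm t\le4/5$ they give $y_0=w|t|A_\pm+O(\kappa|\log\kappa|)$, together with the first derivatives in $t$ and in the parameters.

We also need the bound
\begin{equation}\label{hardy}
\kappa t^2\le\tfrac49r^3.
\end{equation}
Indeed $\frac d{dt}(r\dot r)\ge\kappa/r$, so $(r\dot r)^2\ge2\kappa(r-r_{\min})$. Integrating,
$$
|t|\le\frac{2(r+2r_{\min})\sqrt{r-r_{\min}}}{3\sqrt{2\kappa}}\le\frac{2r^{3/2}}{3\sqrt\kappa}.
$$

Let $(Q,y)$ be the solution whose $y$-component has the same initial data as $y_0$ at $t=0$, with $(Q,\dot Q)(0)$ as further parameters. The initial data are smooth functions of the parameters in the regularized variables \cite{Spe,SS}, also at $A_+=A_-$. So for $|t|\ge1/5$ the solution depends smoothly on the parameters, and it is enough to prove uniform estimates for $A_+\ne A_-$.

As long as $|y-y_0|\le r/100$, the Hessian of $\kappa/|y|$ between $y$ and $y_0$ has norm at most $2.1\kappa/r^3$. By \eqref{hardy} this is less than $t^{-2}$. Suppose now that a function $u$, with zero initial data, satisfies $|\ddot u|\le t^{-2}|u|+C\kappa\,m(t)$, where $m>0$ increases with $|t|$. Integrating twice, the supremum $B$ of $|u|/(t^2m)$ satisfies $B\le\frac12(B+C\kappa)$. Hence
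\begin{equation}\label{gron}
|u|\le C\kappa t^2m,\qquad|\dot u|\le C\kappa|t|m.
\end{equation}
We apply this to $u=y-y_0$ and $m=r$, using \eqref{fg}. For small $\kappa$, the assumption $|y-y_0|\le r/100$ then persists for $|t|\le4/5$. Moreover, by \eqref{hardy}, the Hessians of $\kappa/|y|$ at $y$ and at $y_0$ differ by at most $C\kappa^2t^2/r^3\le C\kappa$.

Next let $u$ be the difference between the derivatives of $y$ and of $y_0$ with respect to a parameter. As long as the derivative of $Q$ is bounded and $|u|\le r+\kappa$, the last bound, \eqref{fg} and \eqref{dy0} show that \eqref{gron} holds with $m=r+\kappa$. By \eqref{fg}, $Q$ and its derivative differ by $O(\kappa)$ from those of the uniform motion. So for small $\kappa$ both assumptions persist.

Finally place the pericentre at a time $t_0\in[1/5,4/5]$. Parametrize the data of $Q$ by the endpoints $Q_0,Q_1$, at the times $0$ and $1$, of the corresponding uniform motion. We have shown that the map which sends the parameters to $(y(0),y(1),Q(0),Q(1))$ is $C^1$-close to
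$$
(A_-,A_+,w,t_0,Q_0,Q_1)\longmapsto\big(wt_0A_-,\;w(1-t_0)A_+,\;Q_0,\;Q_1\big),
$$
uniformly for $\|Q_1-Q_0\|\le3L$. The latter map is a diffeomorphism onto its image, which contains a uniform neighbourhood of our boundary data. For small $\kappa$ we therefore obtain a unique nearby solution, and it depends in a $C^1$ way on $(x^-,x^+,T)$.

Estimate \eqref{arcvel} and the bound on $\min|y|$ follow from \eqref{gron} and the formula for $y_0$. The Kepler energy of $y$ is $\frac12w^2+o(1)$, and $\int\kappa/|y|=O(\kappa^{2/3})$ by \eqref{hardy}. This gives \eqref{arcact}. Formula \eqref{arcvar} is the first variation formula when $A_+\ne A_-$, and it extends by continuity across the codimension two set $A_+=A_-$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Albouy and A. Chenciner, \emph{Le probl\`eme des $n$ corps et les distances mutuelles}, Invent. Math. 131 (1998), 151--184.

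\bibitem{Bol} S. Bolotin, \emph{Degenerate billiards in celestial mechanics}, Regul. Chaotic Dyn. 22 (2017), 27--53.

\bibitem{BM} S. Bolotin and R. S. MacKay, \emph{Periodic and chaotic trajectories of the second species for the $n$-centre problem}, Celestial Mech. Dynam. Astronom. 77 (2000), 49--75.

\bibitem{BBD} A. Boscaggin, A. Bottois and W. Dambrosio, \emph{The spatial $N$-centre problem: scattering at positive energies}, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{CY} K.-C. Chen and G. Yu, \emph{Marchal-type lemmas for the restricted $(N+1)$-body problem with their applications}, arXiv:2610.22849.

\bibitem{Che} A. Chenciner, \emph{Action minimizing solutions of the Newtonian $n$-body problem: from homology to symmetry}, Proc. ICM (Beijing, 2002), Vol. III, 279--294.

\bibitem{DMMY} N. Duignan, R. Moeckel, R. Montgomery and G. Yu, \emph{Chazy-type asymptotics and hyperbolic scattering for the $n$-body problem}, Arch. Ration. Mech. Anal. 238 (2020), 255--297.

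\bibitem{FKM17} J. F\'ejoz, A. Knauf and R. Montgomery, \emph{Lagrangian relations and linear point billiards}, Nonlinearity 30 (2017), 1326--1355.

\bibitem{FKM21} J. F\'ejoz, A. Knauf and R. Montgomery, \emph{Classical $n$-body scattering with long-range potentials}, Nonlinearity 34 (2021), 8017--8054.

\bibitem{Ger} J. L. Gerver, \emph{The existence of pseudocollisions in the plane}, J. Differential Equations 89 (1991), 1--68.

\bibitem{KK} M. Klein and A. Knauf, \emph{Classical planar scattering by Coulombic potentials}, Springer, 1992.

\bibitem{Kna} A. Knauf, \emph{The $n$-centre problem of celestial mechanics for large energies}, J. Eur. Math. Soc. 4 (2002), 1--114.

\bibitem{LY} J. Lie and G. Yu, \emph{Hyperbolic scattering in the planar $n$-body problem with homogeneous strong force potentials}, arXiv:2611.02781.

\bibitem{MV} E. Maderna and A. Venturelli, \emph{Viscosity solutions and hyperbolic motions: a new PDE method for the $N$-body problem}, Ann. of Math. 192 (2020), 499--550.

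\bibitem{Mar} C. Marchal, \emph{How the method of minimization of action avoids singularities}, Celestial Mech. Dynam. Astronom. 83 (2002), 325--353.

\bibitem{Moe} R. Moeckel, \emph{Scattering in the positive energy isosceles three-body problem}, arXiv:2602.17506.

\bibitem{Mon} R. Montgomery, \emph{Four open questions for the $N$-body problem}, Cambridge University Press, 2024.

\bibitem{PT} D. Polimeni and S. Terracini, \emph{On the existence of minimal expansive solutions to the $N$-body problem}, Invent. Math. 238 (2024), 585--635.

\bibitem{Spe} H. J. Sperling, \emph{The collision singularity in a perturbed two-body problem}, Celestial Mech. 1 (1969), 213--221.

\bibitem{SS} E. L. Stiefel and G. Scheifele, \emph{Linear and regular celestial mechanics}, Springer, 1971.

\bibitem{Win} A. Wintner, \emph{The analytical foundations of celestial mechanics}, Princeton University Press, 1941.

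\end{thebibliography}

\end{document}
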